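\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tom}{\tilde\omega}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stochastic Navier--Stokes equations with measure data]{Stochastic Navier--Stokes equations with a measure as initial vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
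Strong existence and pathwise uniqueness are established for the two-dimensional Navier--Stokes equations with transport noise, when the initial vorticity is an arbitrary finite signed measure. The result covers every bounded, divergence-free noise with continuous covariance, including Kraichnan noise of any regularity. Away from the large atoms of the initial measure the noise may be merely measurable. The main tool is a loss of memory estimate for linear stochastic PDE with a random drift of critical size, derived from Gaussian bounds on their two-point function.
\end{abstract}

\maketitle

\section{Introduction}

This work concerns the vorticity form of the Navier--Stokes equations with transport noise on $(0,\infty)\times\R^2$,
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
d\omega+u\cdot\nabla\omega\,dt+\sigma_k\cdot\nabla\omega\circ dW^k_t=\nu\Delta\omega\,dt,\qquad u=K*\omega,\\
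\omega|_{t=0}=\mu.
\end{array}
\right.
\end{equation}
Here $\nu>0$, $K(x)=x^\perp/(2\pi|x|^2)$ is the Biot--Savart kernel, $(W^k)_{k\ge1}$ are independent Brownian motions, and $\sigma=(\sigma_k)_{k\ge1}$ is a family of divergence-free vector fields. Repeated indices $k$ are summed.

The total variation of the vorticity does not increase in time and is invariant under the scaling of the equation. Finite signed measures are therefore a natural class of data for \eqref{NS}, and they include point vortices and vortex sheets. We prove that \eqref{NS} is well-posed in this class.

\begin{thm*}[see Theorems \ref{thm:uniq} and \ref{thm:ex} below]
Let $\sup_x\sum_k|\sigma_k(x)|^2<\infty$ and let $\mu$ be a finite signed measure. If the covariance $\sum_k\sigma_k(x)\otimes\sigma_k(y)$ is continuous, then \eqref{NS} has a global, pathwise unique solution in the sense of Definition \ref{def:sol}.

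More generally, it suffices that $\sigma$ has vanishing mean oscillation at the finitely many points $y$ with $|\mu(\{y\})|>\alpha_*$. The threshold $\alpha_*>0$ depends only on $\nu$ and on the bounds for $\sigma$ and $\mu$.
\end{thm*}

For $\sigma=0$, uniqueness is the theorem of Gallagher and Gallay \cite{GG}. For general smooth $\sigma$, we are not aware of an earlier uniqueness result that allows point vortices of arbitrary circulation. The deterministic proof starts from pointwise Gaussian bounds for a fundamental solution, which hold only in the mean once noise is present. For rough $\sigma$ there is also no stochastic flow with which to transform the noise away. Finally, a bounded measurable noise has the same scaling as the Laplacian, so it is not a small perturbation at any scale. We do not know whether, for such noise, the condition at the large atoms can be dropped.

\subsection*{Motivation and model}
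Equation \eqref{NS} describes a viscous fluid whose unresolved scales are modelled by the random velocity $\sigma_k\circ dW^k$, cf.\ Holm \cite{Ho}. Formally, it is the limit equation for the empirical vorticity $\frac1N\sum_i\gamma_i\delta_{X^i}$ of the vortex system
\[
dX^i_t=\frac1N\sum_{j\ne i}\gamma_jK(X^i_t-X^j_t)\,dt+\sigma_k(X^i_t)\circ dW^k_t+\sqrt{2\nu}\,dB^i_t,
\]
where the Brownian motions $B^i$ are independent and $W$ is shared by all vortices.

The standard example is Kraichnan noise \cite{Kra}. It is homogeneous and isotropic, and $\sum_k|\sigma_k(x)-\sigma_k(y)|^2$ behaves like $|x-y|^{2\gamma}$ at short distances, with $\gamma\in(0,1)$. This noise does not generate a flow of maps (Le Jan, Raimond \cite{LJR}). The theorem applies to it for every $\gamma$ and every $\mu$.

\subsection*{Literature}
Without noise, solutions with measure data were constructed by Cottet \cite{Co} and by Giga, Miyakawa, Osada \cite{GMO}. Uniqueness was proved for a small atomic part in \cite{GMO} and by Kato \cite{Ka}. A single Dirac mass was treated by Gallay, Wayne \cite{GW} and Gallagher, Gallay, Lions \cite{GGL}, and the general case in \cite{GG}. Bedrossian, Masmoudi \cite{BM} obtained Lipschitz dependence on the data.

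For transport noise, in the form \eqref{NS} or in related velocity formulations, solutions with finite energy or enstrophy were studied by Brze\'zniak, Capi\'nski, Flandoli \cite{BCF}, Mikulevicius, Rozovskii \cite{MR} and Hofmanov\'a, Leahy, Nilssen \cite{HLN}. Agresti, Veraar \cite{AV} reached critical Besov spaces with finite summability index. None of these spaces contains the velocity of a point vortex. In the inviscid case, Flandoli, Gubinelli, Priola \cite{FGP} treated finitely many point vortices, and Coghi, Maurelli \cite{CM} proved uniqueness for vorticity in $L^1\cap L^p$, $p>3/2$, under suitable Kraichnan noise.

Measure-valued solutions have been studied for regular kernels in place of $K$. We refer to Kotelenez \cite{Ko}, Kurtz, Xiong \cite{KX} and Coghi, Gess \cite{CG}.

\subsection*{Outline of the proof}
As in \cite{KX,CG}, we freeze the drift and regard a solution as the solution to a linear stochastic PDE with random coefficients. The difference $w=\omega-\tom$ of two solutions solves this linear equation with the source $-(K*w)\cdot\nabla\tom$. We measure it in the scale-invariant norm
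\[
N_t(w)=\|w\|_1+t^{1/2}\|w\|_2+t^{-1/2}\|w\|_{\KR},
\]
where the last term is the Kantorovich--Rubinstein norm. The mean of $N_t(w_t)$ stays bounded as $t\downarrow0$. It is thus enough to show that this quantity tends to contract when time is multiplied by a large factor.

For the linear equation without source, we prove a gain $(s/t)^\eta$ between the times $s$ and $t$. If $f,g$ are non-negative solutions, the two-point function $\E[f_t(x)g_t(x')]$ solves a deterministic, uniformly parabolic equation on $\R^4$. This combines the moment equation of \cite{Kra} with an averaging of the random drift as in Gy\"ongy \cite{Gy}. Aronson's bounds then force $f_t$ and $g_t$ to overlap. The passage from overlap to decay goes back to Nash \cite{Na}, and we carry it out with the weighted norm of Hairer, Mattingly \cite{HM}.

Following \cite{GG}, we separate the large atoms of $\mu$ from the rest. Away from them, the source is small. At each large atom we blow up the solution in a frame that moves with the noise. The limit is the deterministic equation linearized at the Lamb--Oseen vortex, which is stable by a cancellation from \cite{GW}. This convergence holds only in probability, so the norm may grow at exceptional scales. We conclude by averaging its growth factors over many scales.

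\subsection*{Structure of the paper}
Section \ref{sec:not} fixes notation and assumptions. The linear equation is treated in Section \ref{sec:lin}, and the Lamb--Oseen vortex in Section \ref{sec:oseen}. Section \ref{sec:main} contains the main results. Two compactness facts are collected in Appendix \ref{app}.

\section{Notations and assumptions}\label{sec:not}

Multiplying time by $\nu$, and dividing $\omega$ by $\nu$ and $\sigma$ by $\sqrt\nu$, we may take $\nu=1$. The filtration $(\F_t)_{t\geq0}$ is complete and right-continuous, the $W^k$ are independent $(\F_t)$-Brownian motions, and $\E_s=\E[\,\cdot\mid\F_s]$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. Vague convergence of measures is tested against $C_c$, and narrow convergence against $C_b$.

\begin{asm}\label{asm}
There are constants $\Lambda,M>0$ with the following properties.
\begin{enumerate}
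\item[(i)] The map $\sigma:\R^2\to\ell^2(\mathbb N;\R^2)$ is Borel, $|\sigma(x)|\le\Lambda$ for all $x$, and $\dv\sigma_k=0$ in distributions.
\item[(ii)] The signed measure $\mu$ satisfies $\|\mu\|_{\TV}\le M$.
\end{enumerate}
\end{asm}

These assumptions hold throughout. The It\^o form of \eqref{NS} has the diffusion matrix
\[
a=I+\tfrac12\sigma_k\otimes\sigma_k .
\]

\begin{defn}\label{def:reg}
Let $\sigma^{y,\rho}$ be the mean of $\sigma$ over the disc $B(y,\rho)$. The point $y$ is \emph{regular} if
\[
\lim_{\rho\downarrow0}\rho^{-2}\int_{B(y,\rho)}|\sigma-\sigma^{y,\rho}|^2\,dx=0 .
\]
\end{defn}

If the covariance is continuous, then $\sigma$ is continuous with values in $\ell^2$, and every point is regular.

For a finite signed measure $m$, let
\[
\|m\|_{\KR}=\sup\{\la m,\varphi\ra:\ \varphi\in C_c^\infty,\ \|\nabla\varphi\|_\infty\le1\}\in[0,\infty].
\]
This is lower semicontinuous under vague convergence. If it is finite, then $m(\R^2)=0$, and it equals the minimum of $\int|x-x'|\,d\pi$ over the couplings $\pi$ of $m_+$ and $m_-$ \cite[Theorem 1.14]{Vi}. For $f\in L^1\cap L^2$ we set
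\[
n_t(f)=\|f\|_1+t^{1/2}\|f\|_2,\qquad N_t(f)=n_t(f)+t^{-1/2}\|f\|_{\KR}.
\]
We will use the bounds
\begin{equation}\label{BS}
\big\||K|*|f|\big\|_\infty\le\|f\|_1^{1/2}\|f\|_\infty^{1/2},\qquad t^{1/6}\|K*f\|_3+t^{1/4}\|K*f\|_4\le Cn_t(f).
\end{equation}
The first follows by splitting the kernel at a suitable radius. The second follows from the Hardy--Littlewood--Sobolev inequality and interpolation.

\section{Linear stochastic advection--diffusion equations}\label{sec:lin}

Let $0<s<T$, and let $b$ and $F$ be progressively measurable, with $\dv b=0$. Assume that $b\in L^2(s,T;L^\infty)$ and $F\in L^2(s,T;L^1\cap L^2)$ almost surely. This section deals with the equation
\begin{equation}\label{L}
df=\big[\dv(a\nabla f-bf)+F\big]dt-\sigma_k\cdot\nabla f\,dW^k_t .
\end{equation}

\begin{defn}\label{def:lin}
A solution to \eqref{L} on $[s,T]$ is an adapted process with paths in $C([s,T];L^2)\cap L^2(s,T;H^1)$ such that, for each $\varphi\in C_c^\infty$, almost surely for all $t\in[s,T]$,
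\[
\la f_t,\varphi\ra=\la f_s,\varphi\ra+\int_s^t\big(\la bf-a\nabla f,\nabla\varphi\ra+\la F,\varphi\ra\big)dr+\int_s^t\la\sigma_kf,\nabla\varphi\ra\,dW^k_r .
\]
\end{defn}

\begin{lem}\label{lem:path}
Let $f$ solve \eqref{L} with $f_s\in L^1$. Almost surely, for $s\le r<t\le T$,
\begin{equation}\label{energy}
\|f_t\|_2^2+2\int_r^t\|\nabla f\|_2^2=\|f_r\|_2^2+2\int_r^t\la F,f\ra,\qquad\|f_t\|_1\le\|f_r\|_1+\int_r^t\|F\|_1 .
\end{equation}
If $F=0$, then non-negativity and $\int f\,dx$ are preserved and all $L^p$ norms are non-increasing. In this case, with a universal constant $C_0\ge1$,
\begin{equation}\label{nash}
\|f_t\|_\infty\le\frac{C_0\|f_r\|_1}{t-r},\qquad\int_r^t\!\!\int_{\{f\ne0\}}\frac{|\nabla f|^2}{|f|^{1/2}}\le\frac43\|f_r\|_{3/2}^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta\in C^2(\R)$ have bounded second derivative and $\beta(0)=\beta'(0)=0$. We apply It\^o's formula \cite{Kry} to $\int\beta(f)\,dx$. Since $\beta(f)\in W^{1,1}$, the integrals of $b\cdot\nabla\beta(f)$ and $\sigma_k\cdot\nabla\beta(f)$ vanish. The It\^o correction cancels the contribution of $a-I$. Hence
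\[
\int\beta(f_t)+\int_r^t\!\!\int\beta''(f)|\nabla f|^2=\int\beta(f_r)+\int_r^t\la\beta'(f),F\ra .
\]
Approximating $|z|$, $z_-$ and $|z|^p$ from below by convex functions $\beta$, we obtain \eqref{energy}, the preservation of the sign, the monotonicity of the norms and the second bound in \eqref{nash}.

For $F=0$ and $p\ge2$ we also get $\frac{d}{dt}\|f\|_p^p\le-2\|\nabla|f|^{p/2}\|_2^2$. Here $\|f_t\|_p$ is finite for $t>s$, because $H^1\subset L^p$. Nash's inequality $\|g\|_2^4\le C\|\nabla g\|_2^2\|g\|_1^2$, applied to $g=|f|^{p/2}$, gives
\[
\|f_{r+h}\|_p\le(C/h)^{1/p}\|f_r\|_{p/2}.
\]
Iterating with $p=2^j$ and $h=2^{-j}(t-r)$, $j\ge1$, proves the first bound in \eqref{nash}.

For the conservation of mass, test the equation with a cutoff $\chi(x/R)$. The diffusion term is bounded by $C\int\|\nabla f\|_{L^2(|x|>R)}\,dr$, and the other integrands carry a factor $\|f\|_1/R$. All terms vanish as $R\to\infty$.
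\end{proof}

For the rest of the section, $b$ is defined for all $t>0$ and satisfies
\begin{equation}\label{drift}
\|b_t\|_\infty\le Bt^{-1/2}
\end{equation}
with a deterministic $B$. Constants depend only on $B$ and $\Lambda$.

Let $s>0$ and let $f\in L^1\cap L^2$ be $\F_s$-measurable. The variational theory \cite[Theorem 4.2.4]{LR} provides a unique solution $S_{s,t}f$ to \eqref{L} with $F=0$ and datum $f$ at time $s$. By uniqueness, $S_{s,t}$ is linear over $\F_s$-measurable scalars, and $S_{r,t}S_{s,r}=S_{s,t}$.

\begin{rem}\label{rem:random}
It suffices to prove the conditional estimates below for deterministic data. They then hold for countably valued $\F_s$-measurable data. A general datum, together with the corresponding right-hand side, is a random element of a separable metric space. It can thus be approximated uniformly by countably valued ones. One passes to the limit by \eqref{energy}, lower semicontinuity and Fatou's lemma.
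\end{rem}

We recall Aronson's theorem \cite{Ar} in the form that we need. Let $\mathbf A$ and $\mathbf b$ be measurable on $[1,2]\times\R^4$, with $\mathbf A$ symmetric, $I\le\mathbf A\le\lambda I$ and $|\mathbf b|\le\lambda$. Let $H\in C([1,2];L^2)\cap L^2(1,2;H^1)$ be a weak solution to
\begin{equation}\label{two}
\partial_tH=\dv(\mathbf A\nabla H-\mathbf bH).
\end{equation}
Then $H_{1+h}(X)=\int\Gamma_h(X,X')H_1(X')\,dX'$ for $0<h\le1$, and with $C=C(\lambda)$,
\begin{equation}\label{aronson}
C^{-1}h^{-2}e^{-C|X-X'|^2/h}\le\Gamma_h(X,X')\le Ch^{-2}e^{-|X-X'|^2/(Ch)} .
\end{equation}

\begin{lem}\label{lem:two}
Let $f,g\in L^1\cap L^2$ be $\F_s$-measurable and let $y\in\R^2$. There is $C_1\geq1$ such that
\begin{align}
\E_s\int|x-y|\,|S_{s,t}f|\,dx&\le\int\big(|x-y|+C_1\sqrt s\big)|f|\,dx,&&s\le t\le2s,\label{moment}\\
\E_s\|S_{s,t}f-f\|_{\KR}&\le C_1\sqrt t\,\|f\|_1,&&s\le t.\label{disp}
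\end{align}
Moreover, for each $R>0$ there is $c(R)\in(0,1)$ such that, if $f,g\ge0$ vanish outside $B(y,R\sqrt s)$,
\begin{equation}\label{overlap}
\E_s\int(S_{s,2s}f)\wedge(S_{s,2s}g)\,dx\ge c(R)\big(\|f\|_1\wedge\|g\|_1\big).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: The two-point function.}
The bounds on $\sigma$ and $b$ are invariant under translations and parabolic scaling, so let $s=1$ and $y=0$. Let $f,g$ be deterministic probability densities on $B(0,R)$, and write $f_t=S_{1,t}f$, $g_t=S_{1,t}g$. Conditioning $\PP$ on an event in $\F_1$ preserves the equation. It is therefore enough to estimate ordinary expectations.

Set $H_t(x,x')=\E[f_t(x)g_t(x')]$. By \eqref{energy}, $H\in C([1,2];L^2)\cap L^2(1,2;H^1)$. Apply It\^o's product rule to $\la f_t,\varphi\ra\la g_t,\psi\ra$. Since $\dv\sigma_k=0$, the covariation term is
\[
\la\sigma_kf,\nabla\varphi\ra\la\sigma_kg,\nabla\psi\ra=-\tfrac12\la\sigma_k\cdot\nabla f,\varphi\ra\la g,\sigma_k\cdot\nabla\psi\ra-\tfrac12\la f,\sigma_k\cdot\nabla\varphi\ra\la\sigma_k\cdot\nabla g,\psi\ra .
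\]
The stochastic integrals have bounded integrands, and the products $\varphi\otimes\psi$ span a dense subspace of $H^1(\R^4)$. Taking expectations, we find that $H$ solves \eqref{two} with
\[
\mathbf A=I+\tfrac12\boldsymbol\sigma_k\otimes\boldsymbol\sigma_k,\quad\boldsymbol\sigma_k=(\sigma_k(x),\sigma_k(x')),\quad
\mathbf b=\frac{\E\big[(b_t(x),b_t(x'))f_t(x)g_t(x')\big]}{H_t(x,x')},
\]
where $\mathbf b=0$ on $\{H=0\}$. We have $I\le\mathbf A\le(1+\Lambda^2)I$. Since $f_t,g_t\ge0$, we also have $|\mathbf b|\le\sqrt2B$. Thus \eqref{aronson} applies.

\emph{Step 2: Overlap.}
The lower bound in \eqref{aronson} gives $H_2\ge c_R>0$ almost everywhere on $B(0,2)\times B(0,2)$. If $\varrho_\varepsilon\ge0$ is a mollifier supported in $B(0,1)$, then
\[
\E\int f_2\,(\varrho_\varepsilon*g_2)=\iint H_2(x,x')\varrho_\varepsilon(x-x')\ge c_R .
\]
Letting $\varepsilon\to0$ yields $\E\int f_2g_2\ge c_R$. By \eqref{nash}, $f_2g_2\le C_0(f_2\wedge g_2)$. This proves \eqref{overlap} for probability densities, and the general case follows by homogeneity.

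\emph{Step 3: Displacement.}
Use the upper bound in \eqref{aronson} with $g=f$ and $R=1$, and undo the scaling. For $f\ge0$ vanishing outside $B(y,\sqrt s)$ we obtain
\begin{equation}\label{cell}
\E_s\int|x-y|\,S_{s,t}f\le C\sqrt s\,\|f\|_1,\qquad s\le t\le2s .
\end{equation}
For general $f$, cut $f_+$ and $f_-$ along a grid of squares of side $\sqrt s$. Let $f^j\geq0$ be one of the pieces and $y_j$ the centre of its square. Conservation of mass gives
\begin{align*}
\int|x-y|\,S_{s,t}f^j&\le\int(|x-y|+\sqrt s)f^j+\int|x-y_j|\,S_{s,t}f^j,\\
\|S_{s,t}f^j-f^j\|_{\KR}&\le\sqrt s\,\|f^j\|_1+\int|x-y_j|\,S_{s,t}f^j .
\end{align*}
Summing over the pieces and using \eqref{cell} proves \eqref{moment}, and \eqref{disp} for $t\le2s$. For larger $t$, sum \eqref{disp} over dyadic time intervals.
\end{proof}

We now show that the linear equation forgets the small-scale structure of its data at a polynomial rate.

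\begin{pro}\label{pro:decay}
There are $\eta\in(0,\frac14)$ and $C$ such that, for $0<s\le t$ and $\F_s$-measurable $f\in L^1\cap L^2$,
\[
\E_sN_t(S_{s,t}f)\le C(s/t)^\eta N_s(f).
\]
\end{pro}

\begin{proof}
By Remark \ref{rem:random}, let $f$ be deterministic with $N_s(f)<\infty$. In particular, $\int f=0$.

\emph{Step 1: A weighted norm.}
Fix $y$ and suppose that $f$ has a finite first moment. Set
\[
s_j=2^js,\qquad f_j=S_{s,s_j}f,\qquad p_j=\|f_j\|_1,\qquad m_j=s_j^{-1/2}\int|x-y||f_j| .
\]
Then $p_{j+1}\le p_j$, and \eqref{moment} gives $\E_{s_j}m_{j+1}\le\frac34m_j+C_1p_j$. Let $R=32C_1$, $c=c(R)$ and $\kappa=c/(4C_1)$.

On the event $m_j\le8C_1p_j$, the mass of $|f_j|$ outside $B(y,R\sqrt{s_j})$ is at most $p_j/4$. Hence each of $(f_j)_\pm$ has mass at least $p_j/4$ in this disc. Writing $S=S_{s_j,s_{j+1}}$, we have
\[
p_{j+1}=p_j-2\int S(f_j)_+\wedge S(f_j)_- .
\]
Positivity and \eqref{overlap} give $\E_{s_j}p_{j+1}\le(1-\frac c2)p_j$. Therefore
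\[
\E_{s_j}(p_{j+1}+\kappa m_{j+1})\le(1-\tfrac c4)p_j+\tfrac34\kappa m_j .
\]
On the event $m_j>8C_1p_j$ we have instead
\[
\E_{s_j}(p_{j+1}+\kappa m_{j+1})\le p_j+\tfrac78\kappa m_j\le(1-\tfrac c8)p_j+\tfrac{15}{16}\kappa m_j .
\]
Define $\eta$ by $2^{-\eta}=\max(1-\frac c8,\frac{15}{16})$. We iterate, and use \eqref{moment} on the last incomplete interval. This yields
\begin{equation}\label{harris}
\E_s\int\Big(1+\frac{|x-y|}{\sqrt t}\Big)|S_{s,t}f|\le C\Big(\frac st\Big)^\eta\int\Big(1+\frac{|x-y|}{\sqrt s}\Big)|f| .
\end{equation}
Since $S_{s,t}f$ has mean zero, the integral on the left dominates $\|S_{s,t}f\|_1+t^{-1/2}\|S_{s,t}f\|_{\KR}$.

\emph{Step 2: General data.}
Let $\pi$ be an optimal coupling of $f_+$ and $f_-$. Let $(Q_i)$ be a grid of squares of side $\sqrt s$, with centres $y_i$. Define $f^i$ as the first minus the second marginal of $\pi|_{Q_i\times\R^2}$. Then $\int f^i=0$, $\sum_if^i=f$, $\sum_i|f^i|=|f|$, and
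\[
\sum_i\int|x-y_i||f^i|\le\|f\|_{\KR}+\sqrt s\,\|f\|_1 .
\]
Summing \eqref{harris} over the pairs $(f^i,y_i)$ bounds the $L^1$ and $\KR$ parts of $N_t(S_{s,t}f)$. For the $L^2$ part, use \eqref{energy} if $t\le2s$. If $t>2s$, use $\sqrt t\,\|S_{s,t}f\|_2\le C\|S_{s,t/2}f\|_1$, which follows from \eqref{nash}.
\end{proof}

\section{The Lamb--Oseen vortex}\label{sec:oseen}

From now on $B=\sqrt{C_0}\,M$, and $\eta$ is the corresponding exponent of Proposition \ref{pro:decay}. Unless stated otherwise, constants depend only on $M$ and $\Lambda$. We will use the following known result.

\begin{thm}[\cite{GW,GGL}]\label{thm:GW}
Let $\bar\omega\in C((0,\infty);L^1\cap L^\infty)$ solve $\partial_t\bar\omega+(K*\bar\omega)\cdot\nabla\bar\omega=\Delta\bar\omega$. Assume that $\sup_t\|\bar\omega_t\|_1<\infty$ and that $\bar\omega_t\to\alpha\delta_0$ vaguely as $t\downarrow0$. Then $\bar\omega_t=\alpha G_t$.
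\end{thm}

The equation linearized at this solution is
\begin{equation}\label{LO}
\partial_tz=\Delta z-\alpha\dv\big((K*G_t)z+(K*z)G_t\big).
\end{equation}
We need its stability for data without any decay at infinity beyond integrability.

\begin{pro}\label{pro:oseen}
Let $|\alpha|\le M$. Let $z:[1,T]\to L^1\cap L^2$ be bounded and weakly continuous in $L^2$, and solve \eqref{LO} in distributions. If $N_1(z_1)\le1$, then
\[
t^{1/4}\|K*z_t\|_4\le Ct^{-\eta},\qquad1\le t\le T,
\]
with $C$ independent of $T$.
\end{pro}

\begin{proof}
By \eqref{BS}, the drift $b_t=\alpha K*G_t$ satisfies \eqref{drift}. Let $z^0$ solve $\partial_tz^0=\Delta z^0-b\cdot\nabla z^0$ with $z^0_1=z_1$. Proposition \ref{pro:decay} with zero noise gives $n_t(z^0_t)\le Ct^{-\eta}$.

Let $h$ be the variational solution in $L^2(G_t\,dx)$ of
\[
\partial_th=\Delta h-\frac xt\cdot\nabla h-b\cdot\nabla h+\frac\alpha{2t}\,x\cdot(K*z),\qquad h_1=0 .
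\]
In the variables $(\log t,x/\sqrt t)$ this is an Ornstein--Uhlenbeck equation with a bounded additional drift. Its source is bounded in $L^2(G_t\,dx)$, because H\"older's inequality gives
\begin{equation}\label{gauss}
\|x\cdot v\|_{L^2(G_t)}\le Ct^{1/4}\|v\|_4 .
\end{equation}
Set $\Theta_t=\|h_t\|_{L^2(G_t)}$, so that $n_t(G_th_t)\le C\Theta_t$.

Since $b\cdot\nabla G_t=0$, the function $g=z-z^0-Gh$ solves $\partial_tg=\Delta g-\dv(bg)$ with $g_1=0$. It is bounded in $L^2$, and Duhamel's formula gives $\|g_t\|_2\le C\int_1^t(t-r)^{-1/2}\|g_r\|_2\,dr$. Hence $g=0$, that is, $z=z^0+Gh$.

We have $\int h_tG_t=0$, because $\int x\cdot(K*z)G_t=-2t\int(K*z)\cdot\nabla G_t=0$. Moreover, symmetrization gives the cancellation
\[
\int x\cdot\big(K*(Gh)\big)\,Gh\,dx=\frac12\iint(x-x')\cdot K(x-x')\,(Gh)(x)(Gh)(x')\,dx\,dx'=0 .
\]
The energy identity, the Poincar\'e inequality $\Theta_t^2\le2t\int|\nabla h|^2G_t$ and \eqref{gauss} now yield
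\[
\frac d{dt}\Theta_t^2=-2\int|\nabla h|^2G_t+\frac\alpha t\int x\cdot(K*z^0)\,hG_t\le-\frac{\Theta_t^2}t+Ct^{-1-\eta}\Theta_t .
\]
As $\Theta_1=0$ and $\eta<\frac12$, it follows that $\Theta_t\le Ct^{-\eta}$. The claim follows from \eqref{BS}.
\end{proof}

\section{The stochastic vorticity equation}\label{sec:main}

\begin{defn}\label{def:sol}
A process $(\omega_t)_{t>0}$ is a solution to \eqref{NS} with initial condition $\mu$ if:
\begin{enumerate}
\item[(i)] $\sup_{t>0}\|\omega_t\|_1<\infty$ almost surely;
\item[(ii)] on every $[s,T]\subset(0,\infty)$, it solves \eqref{L} with $b=u=K*\omega$ and $F=0$, in the sense of Definition \ref{def:lin};
\item[(iii)] $\la\omega_t,\varphi\ra\to\la\mu,\varphi\ra$ in probability as $t\downarrow0$, for every $\varphi\in C_c^\infty$.
\end{enumerate}
\end{defn}

The drift in (ii) is admissible, since $\|K*f\|_\infty\le C(\|f\|_1+\|f\|_{H^1})$. No moment in space or in probability is assumed.

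\subsection{Behaviour at the initial time}

\begin{lem}\label{lem:apriori}
Every solution satisfies, almost surely for all $t>0$,
\begin{equation}\label{apriori}
\begin{gathered}
\|\omega_t\|_1\le\|\mu\|_{\TV},\qquad\|\omega_t\|_\infty\le\frac{C_0M}t,\qquad\|u_t\|_\infty\le\frac B{\sqrt t},\\
\int_t^\infty\|\nabla\omega\|_2^2\le\frac Ct,\qquad\int_t^\infty\!\!\int_{\{\omega\neq0\}}\frac{|\nabla\omega|^2}{|\omega|^{1/2}}\le\frac C{\sqrt t}.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{trace}
\E\|\omega_t-\mu\|_{\KR}\le C\sqrt t .
\end{equation}
Every sequence $t_n\downarrow0$ has a subsequence along which $|\omega_{t_n}|\to|\mu|$ narrowly, almost surely.
\end{lem}

\begin{proof}
By Lemma \ref{lem:path}, $M_0=\sup_t\|\omega_t\|_1$ equals $\lim_{t\downarrow0}\|\omega_t\|_1$, so it is $\F_0$-measurable. Condition on an event $\{M_0\le L\}$ of positive probability. By \eqref{nash} and \eqref{BS}, $u$ satisfies \eqref{drift} with the constant $\sqrt{C_0}L$. Section \ref{sec:lin} thus applies to $\omega_t=S_{s,t}\omega_s$, with constants depending on $L$.

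By (iii) and a diagonal argument, every sequence $s_n\downarrow0$ has a subsequence along which $\omega_{s_n}\to\mu$ vaguely, almost surely. Hence \eqref{disp} and Fatou's lemma give \eqref{trace}. It follows that $\E N_s(\omega_s-G_s*\mu)$ is bounded in $s$. By Proposition \ref{pro:decay},
\[
\E\|\omega_t-S_{s,t}(G_s*\mu)\|_1\to0\qquad\text{as }s\downarrow0 .
\]
Therefore $\|\omega_t\|_1\le\|\mu\|_{\TV}$. As $L$ is arbitrary, $M_0\le\|\mu\|_{\TV}$ almost surely, and we may take $L=M$. The other bounds in \eqref{apriori} follow from Lemma \ref{lem:path} and \eqref{BS}.

Finally, suppose that $\omega_{t_n}\to\mu$ vaguely. Every vague limit point of $|\omega_{t_n}|$ dominates $|\mu|$ and has mass at most $\|\mu\|_{\TV}$. It therefore equals $|\mu|$. No mass is lost, so the convergence is narrow.
\end{proof}

Let $y$ be a regular point and let $s>0$. We introduce the moving centre
\[
Y^s_t=y+\sigma_k^{y,\sqrt s}\,W^k_t .
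\]
For a scalar process $f$ and a flux $J$, define
\begin{equation}\label{blow}
f^s_t(x)=s\,f_{st}(Y^s_{st}+\sqrt s\,x),\qquad J^s_t(x)=s^{3/2}J_{st}(Y^s_{st}+\sqrt s\,x).
\end{equation}
Then $((K*f)g)^s=(K*f^s)g^s$ and $N_t(f^s_t)=N_{st}(f_{st})$, and $\omega^s$ again satisfies \eqref{apriori}. For an interval $\mathcal I=[t_0,t_1]\subset(0,\infty)$ and $\varphi\in C_c^\infty$, set
\[
\mathcal R_{\mathcal I,\varphi}(f,J)=\sup_{t\in\mathcal I}\Big|\la f_t-f_{t_0},\varphi\ra-\int_{t_0}^t\big(\la f_r,\Delta\varphi\ra+\la J_r,\nabla\varphi\ra\big)dr\Big| .
\]
This is the residual in the deterministic equation $\partial_tf=\Delta f-\dv J$.

\begin{lem}\label{lem:res}
For each $s$, let $f$ solve $df=\dv(a\nabla f-J)\,dt-\sigma_k\cdot\nabla f\,dW^k$ on $[st_0,st_1]$, where $J$ is progressively measurable with paths in $L^2(st_0,st_1;L^2)$. Both $f$ and $J$ may depend on $s$. Assume that $\int_{\mathcal I}\|f^s_t\|_{H^1}^2\,dt$ is bounded by a deterministic constant independent of $s$. Then $\mathcal R_{\mathcal I,\varphi}(f^s,J^s)\to0$ in probability as $s\downarrow0$.
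\end{lem}

\begin{proof}
Write $\bar\sigma=\sigma^{y,\sqrt s}$ and $\phi_t(x)=\varphi((x-Y^s_t)/\sqrt s)$, so that $\la f_{st},\phi_{st}\ra=\la f^s_t,\varphi\ra$. We have $d\phi=-\bar\sigma_k\cdot\nabla\phi\,dW^k+\frac12(\bar\sigma_k\cdot\nabla)^2\phi\,dt$. It\^o's product rule gives
\begin{align*}
d\la f,\phi\ra={}&\big(\la f,\Delta\phi\ra+\la J,\nabla\phi\ra\big)dt+\la f,(\sigma_k-\bar\sigma_k)\cdot\nabla\phi\ra\,dW^k\\
&+\tfrac12\Big(\la(\sigma_k-\bar\sigma_k)\cdot\nabla f,\bar\sigma_k\cdot\nabla\phi\ra-\la\sigma_k\cdot\nabla f,(\sigma_k-\bar\sigma_k)\cdot\nabla\phi\ra\Big)dt .
\end{align*}
Set
\[
\vartheta_s=\sup_{t\in\mathcal I}\int|\sigma(Y^s_{st}+\sqrt s\,x)-\bar\sigma|^2|\nabla\varphi(x)|^2\,dx .
\]
Over $[st_0,st_1]$, the second line contributes at most $\Lambda\vartheta_s^{1/2}\int_{\mathcal I}\|\nabla f^s\|_2$. The quadratic variation of the stochastic integral is at most $\vartheta_s\int_{\mathcal I}\|f^s\|_2^2$.

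It remains to see that $\vartheta_s\to0$ in probability. By Doob's inequality, $s^{-1/2}\sup_{t\le t_1}|Y^s_{st}-y|$ is bounded in $L^2(\PP)$. For fixed $R\ge1$, Definition \ref{def:reg} gives $|\sigma^{y,R\sqrt s}-\bar\sigma|\to0$, and hence $s^{-1}\int_{B(y,R\sqrt s)}|\sigma-\bar\sigma|^2\to0$. These two facts prove the claim.
\end{proof}

\begin{pro}\label{pro:blow}
Let $\omega$ be a solution, $y$ a regular point and $\alpha=\mu(\{y\})$. For all $\mathcal I$ and $\varphi$ as above,
\[
d_s:=\sup_{t\in\mathcal I}|\la\omega^s_t-\alpha G_t,\varphi\ra|\to0\quad\text{in probability as }s\downarrow0 .
\]
\end{pro}

\begin{proof}
Let $\mu^s$ be the image of $\mu$ under $x\mapsto(x-y)/\sqrt s$. Then $\mu^s\to\alpha\delta_0$ vaguely. By \eqref{trace},
\[
\E\|\omega^s_t-\mu^s\|_{\KR}\le s^{-1/2}\,\E\big(\|\omega_{st}-\mu\|_{\KR}+M|Y^s_{st}-y|\big)\le C\sqrt t .
\]
Hence $Z_s=\sum_{j\ge0}2^{j/4}\|\omega^s_{2^{-j}}-\mu^s\|_{\KR}$ satisfies $\E Z_s\le C$.

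Take any sequence $s_n\downarrow0$. By Lemma \ref{lem:res} we may pass to a subsequence along which, almost surely, the residuals of $(\omega^{s_n},(K*\omega^{s_n})\omega^{s_n})$ tend to zero. We arrange this for all intervals $[1/l,l]$, $l\in\mathbb N$, and all test functions in the countable set $\mathcal D$ of Appendix \ref{app}.

Fix such a sample and a number $L$, and consider any subsequence on which $Z_{s_n}\le L$. By Lemma \ref{lem:compact}, a further subsequence converges to a distributional solution $\bar\omega$ of the deterministic vorticity equation on $(0,\infty)$. It satisfies
\[
\|\bar\omega_t\|_1\le M,\qquad\|\bar\omega_t\|_\infty\le C/t,\qquad\|\bar\omega_{2^{-j}}-\alpha\delta_0\|_{\KR}\le L2^{-j/4}.
\]
Duhamel's formula from positive times shows that $\bar\omega\in C((0,\infty);L^1\cap L^\infty)$. The equation gives $|\frac d{dt}\la\bar\omega_t,\psi\ra|\le C_\psi(1+t^{-1/2})$ for $\psi\in C_c^\infty$. Hence $\bar\omega_t\to\alpha\delta_0$ vaguely as $t\downarrow0$, and $\bar\omega=\alpha G$ by Theorem \ref{thm:GW}.

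We have shown that $d_{s_n}\mathbf 1_{\{Z_{s_n}\le L\}}\to0$ almost surely, for every $L$. Since $\PP(Z_{s_n}>L)\le C/L$, the claim follows.
\end{proof}

\subsection{Uniqueness}
Let $\omega$ and $\tom$ be two solutions with the same noise and the same initial condition $\mu$. Set $w=\omega-\tom$ and $v=K*w$. Then $w$ solves \eqref{L} with
\[
b=u=K*\omega,\qquad F=-v\cdot\nabla\tom=-\dv(v\tom).
\]
In this subsection $S$ refers to this drift. We abbreviate
\[
n_t=n_t(w_t),\qquad N_t=N_t(w_t),\qquad e_t=\sqrt t\,\|v_t\tom_t\|_1,\qquad\bar e_r=\frac1r\int_r^{2r}e_t\,dt .
\]
Lemma \ref{lem:apriori} and \eqref{BS} give
\begin{equation}\label{bounded}
\sup_{t>0}\E N_t\le C,\qquad e_t\le\sqrt t\,\|w_t\|_1\big\||K|*|\tom_t|\big\|_\infty\le Cn_t .
\end{equation}

\begin{lem}\label{lem:step}
Almost surely, for all $r>0$,
\begin{equation}\label{growth}
\sup_{r\le t\le2r}n_t^2+r\int_r^{2r}\|\nabla w\|_2^2\le Cn_r^2 .
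\end{equation}
Moreover, for $s>0$, $s_j=2^js$ and $\delta\in(0,1)$,
\begin{equation}\label{duhamel}
\E_sN_{s_j}\le C2^{-\eta j}N_s+C\sum_{l=0}^{j-1}2^{-\eta(j-l)}\,\E_s\big[\delta n_{s_l}+\delta^{-3}\bar e_{s_l}\big].
\end{equation}
\end{lem}

\begin{proof}
Define $q_t\geq0$ and $D_t$ by
\[
q_t^2=\sqrt t\int|v_t|^2|\tom_t|^{1/2},\qquad D_t=\int_{\{\tom_t\ne0\}}\frac{|\nabla\tom_t|^2}{|\tom_t|^{1/2}} .
\]
By the Cauchy--Schwarz inequality, \eqref{BS} and \eqref{bounded},
\begin{equation}\label{q}
q_t^2\le\sqrt t\,\|v\tom\|_1^{1/2}\|v\|_3^{3/2}\le Ce_t^{1/2}n_t^{3/2}\le Cn_t^2 .
\end{equation}
Since $\nabla\tom=0$ almost everywhere on $\{\tom=0\}$, the same inequality and \eqref{apriori} give
\begin{equation}\label{source}
\|F_t\|_1\le t^{-1/4}D_t^{1/2}q_t,\qquad\|F_t\|_{\KR}\le\|v\tom\|_1\le Ct^{-1/2}q_t,\qquad\|v\tom\|_2\le Ct^{-1}q_t .
\end{equation}
Let $f$ be any solution to \eqref{L} on $[r,2r]$ with these $b$ and $F$, and with $f_r\in L^1$. We insert \eqref{source} in \eqref{energy}, using $2\la F,f\ra\le\|\nabla f\|_2^2+\|v\tom\|_2^2$ and $\int_r^{2r}D\le Cr^{-1/2}$. This yields
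\begin{equation}\label{forced}
n_t(f_t)^2+r\int_r^t\|\nabla f\|_2^2\le Cn_r(f_r)^2+\frac Cr\int_r^tq^2,\qquad r\le t\le2r .
\end{equation}
For $f=w$, \eqref{q} and Gronwall's lemma give \eqref{growth}.

Next, let
\[
\Phi_r=w_{2r}-S_{r,2r}w_r,\qquad\bar q_r=\Big(\frac1r\int_r^{2r}q^2\Big)^{1/2}.
\]
Applying \eqref{forced} to $f_t=w_t-S_{r,t}w_r$ gives $n_{2r}(\Phi_r)\le C\bar q_r$. The source $F$ is adapted, and its norm in $L^2(r,2r;L^2)$ has a deterministic bound. By the stochastic Fubini theorem and uniqueness, Duhamel's formula $\Phi_r=\int_r^{2r}S_{t,2r}F_t\,dt$ holds. Hence \eqref{disp} and \eqref{source} imply
\[
\E_r\|\Phi_r\|_{\KR}\le\E_r\int_r^{2r}\big(\|F_t\|_{\KR}+C\sqrt r\,\|F_t\|_1\big)dt\le C\sqrt r\,\E_r\bar q_r .
\]
Thus $\E_rN_{2r}(\Phi_r)\le C\E_r\bar q_r$. By \eqref{q}, \eqref{growth} and the inequalities of Jensen and Young,
\[
\bar q_r\le Cn_r^{3/4}\bar e_r^{1/4}\le C(\delta n_r+\delta^{-3}\bar e_r).
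\]
To obtain \eqref{duhamel}, apply Proposition \ref{pro:decay} to each term of
\[
w_{s_j}=S_{s,s_j}w_s+\sum_{l=0}^{j-1}S_{s_{l+1},s_j}\Phi_{s_l}.\qedhere
\]
\end{proof}

By \eqref{growth}, on the event $\{N_s=0\}$ we have $w_t=0$ for all $t\ge s$. On this event, quotients with denominator $N_s$ are defined to be zero.

\begin{lem}\label{lem:weak}
There is $C_2=C_2(M,\Lambda)$ with the following property. Let $\alpha_*>0$, and suppose that every point $y$ with $|\mu(\{y\})|>\alpha_*$ is regular. Then, for each $t>1$,
\[
\varepsilon_{s,t}:=\Big(\frac{e_{st}-C_2\sqrt{\alpha_*}\,n_{st}}{N_s}-C_2t^{-\eta}\Big)_+\to0\quad\text{in probability as }s\downarrow0 .
\]
\end{lem}

\begin{proof}
Let $y_1,\dots,y_p$ be the points in question and $\alpha_i=\mu(\{y_i\})$. An index $i$ refers to the rescaling \eqref{blow} at $y_i$.

\emph{Step 1: The limit equation.}
Since $N_s$ is $\F_s$-measurable, $w/N_s$ solves the equation of Lemma \ref{lem:res} on $[s,st]$ with $J=(uw+v\tom)/N_s$. Let $z^{s,i}$ be its rescaling. The rescaled flux is
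\[
J^{s,i}=(K*\omega^{s,i})z^{s,i}+(K*z^{s,i})\tom^{s,i},
\]
and $N_1(z^{s,i}_1)\le1$. By \eqref{growth}, $z^{s,i}$ is bounded in $L^\infty(1,t;L^1\cap L^2)\cap L^2(1,t;H^1)$ by a deterministic constant independent of $s$. By \eqref{BS}, $J^{s,i}$ is bounded in $L^\infty(1,t;L^1)$ in the same sense.

Take any sequence $s\downarrow0$. By Lemmas \ref{lem:apriori} and \ref{lem:res} and Proposition \ref{pro:blow}, it has a subsequence along which the following hold almost surely, for all $i$:
\begin{itemize}
\item $\mathcal R_{[1,t],\varphi}(z^{s,i},J^{s,i})\to0$ for all $\varphi\in\mathcal D$;
\item $\omega^{s,i}_r$ and $\tom^{s,i}_r$ converge weakly in $L^2$ to $\alpha_iG_r$, for all $r\in[1,t]$;
\item $|\tom_{st}|\to|\mu|$ narrowly, and $Y^{s,i}_{st}\to y_i$.
\end{itemize}
Fix such a sample. It suffices to show that every subsequence has a further subsequence along which $\varepsilon_{s,t}\to0$. By Lemma \ref{lem:compact} we may assume that each $z^{s,i}$ converges to a solution $z^i$ of \eqref{LO} with $\alpha=\alpha_i$, and that $K*z^{s,i}_t\to K*z^i_t$ in $L^2_{\mathrm{loc}}$. By lower semicontinuity $N_1(z^i_1)\le1$, so Proposition \ref{pro:oseen} applies to $z^i$.

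\emph{Step 2: Near the large atoms.}
Every weak limit point of $|\tom^{s,i}_t|$ in $L^2$ dominates $|\alpha_i|G_t$. Its mass is at most $|\alpha_i|$, since $|\tom_{st}|\to|\mu|$ and bounded sets shrink to $y_i$ in the original variables. Hence $|\tom^{s,i}_t|\to|\alpha_i|G_t$ weakly in $L^2$.

Choose $R$ with $M\int_{|x|>R}G_t\le\alpha_*$, and let $U_i=B(Y^{s,i}_{st},R\sqrt s)$. Then
\[
\frac{\sqrt{st}}{N_s}\int_{U_i}|v_{st}\tom_{st}|=\sqrt t\int_{B(0,R)}|K*z^{s,i}_t|\,|\tom^{s,i}_t|\ \longrightarrow\ |\alpha_i|\sqrt t\int_{B(0,R)}|K*z^i_t|\,G_t .
\]
Since $\|G_t\|_{4/3}=Ct^{-1/4}$, Proposition \ref{pro:oseen} bounds this limit by $C|\alpha_i|t^{-\eta}$. The sum over $i$ is at most $CMt^{-\eta}$.

\emph{Step 3: Away from the large atoms.}
Let $m_s=|\tom_{st}|\,\mathbf 1_{\R^2\setminus\bigcup_iU_i}$. By Step 2, $m_s$ converges narrowly to
\[
|\mu|-\sum_i|\alpha_i|\Big(\int_{B(0,R)}G_t\Big)\delta_{y_i},
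\]
whose atoms all have mass at most $\alpha_*$. With $\rho_s=(st)^{1/4}$, it follows that
\[
\limsup_{s\downarrow0}\ \sup_x\int_{B(x,\rho_s)}m_s\le\alpha_* .
\]
Indeed, by tightness, the centres of discs violating this bound would accumulate at a larger atom.

Split the kernel at the radius $\rho_s$. For the inner part use \eqref{BS} and $\|m_s\|_\infty\le C_0M/(st)$. The outer part is at most $M/\rho_s$. Thus
\[
\sqrt{st}\int|v_{st}|\,m_s\le\sqrt{st}\,\|w_{st}\|_1\big\||K|*m_s\big\|_\infty\le\big(C\sqrt{\alpha_*}+o(1)\big)n_{st}.
\]
The quotient $n_{st}/N_s$ is bounded by \eqref{growth}. Adding the estimates of Steps 2 and 3 gives $\varepsilon_{s,t}\to0$ for a suitable $C_2$.
\end{proof}

\begin{thm}\label{thm:uniq}
There is $\alpha_*=\alpha_*(M,\Lambda)>0$ with the following property. Suppose that Assumptions \ref{asm} hold and that every point $y$ with $|\mu(\{y\})|>\alpha_*$ is regular. Then any two solutions to \eqref{NS} with initial condition $\mu$, defined with the same filtration and the same noise, are indistinguishable.
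\end{thm}

\begin{proof}
\emph{Step 1: Contraction in the mean.}
Let $\alpha_*=\delta^8$, where $\delta\in(0,1)$ is chosen below. Fix $j_0\in\mathbb N$ and set $x_j=\E_sN_{2^js}/N_s$ for $0\le j\le j_0$. By \eqref{bounded}, \eqref{growth} and \eqref{duhamel}, these variables are finite.

By \eqref{bounded} and \eqref{growth}, the variables $\varepsilon_{s,t}$ with $1\le t\le2^{j_0}$ have a deterministic bound independent of $s$. Lemma \ref{lem:weak} and dominated convergence therefore show that
\[
\zeta_s=\E_s\int_1^{2^{j_0}}\varepsilon_{s,t}\,dt
\]
tends to zero in $L^1(\PP)$. By the definition of $\varepsilon_{s,t}$ and \eqref{growth}, for $l<j_0$,
\[
\frac{\E_s\bar e_{2^ls}}{N_s}\le C\delta^4x_l+C2^{-\eta l}+\zeta_s .
\]
Inserting this in \eqref{duhamel}, we obtain, with $C_3=C_3(M,\Lambda)\geq1$,
\[
x_j\le C_32^{-\eta j}+C_3\sum_{l=0}^{j-1}2^{-\eta(j-l)}\big(\delta x_l+\delta^{-3}2^{-\eta l}+\delta^{-3}\zeta_s\big).
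\]
Let $c_\eta=\sum_{m\ge1}2^{-\eta m/2}$ and $X=\max_{j\le j_0}2^{\eta j/2}x_j$. Then
\[
X\le C_3+C_3c_\eta\big(\delta X+\delta^{-3}+\delta^{-3}2^{\eta j_0/2}\zeta_s\big).
\]
Choose $\delta=(2C_3c_\eta)^{-1}$. This fixes $\alpha_*$ in terms of $M$ and $\Lambda$, independently of $j_0$. Absorbing the term $X/2$ gives $x_{j_0}\le C_4(2^{-\eta j_0/2}+\zeta_s)$, with $C_4=C_4(M,\Lambda)$. Hence, for every $j_0$,
\begin{equation}\label{contract}
\limsup_{s\downarrow0}\E\Big[\frac{N_{2^{j_0}s}}{N_s}\Big]\le C_42^{-\eta j_0/2}.
\end{equation}

\emph{Step 2: Averaging over scales.}
Fix $T>0$ and let $t_m=2^{-j_0m}T$. On $\{N_T>0\}$ all $N_{t_m}$ are positive. There, the inequality of arithmetic and geometric means gives
\[
\Big(\frac{N_T}{N_{t_m}}\Big)^{1/m}\le\frac1m\sum_{l=1}^m\frac{N_{t_{l-1}}}{N_{t_l}} .
\]
By \eqref{bounded} and the Borel--Cantelli lemma, almost surely $N_{t_m}\le m^2$ for all large $m$. The lower limit of the left-hand side is therefore at least one on $\{N_T>0\}$. Fatou's lemma and \eqref{contract} yield
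\[
\PP(N_T>0)\le\liminf_{m\to\infty}\frac1m\sum_{l=1}^m\E\Big[\frac{N_{t_{l-1}}}{N_{t_l}}\Big]\le C_42^{-\eta j_0/2}.
\]
Letting $j_0\to\infty$ shows that $w_T=0$ almost surely. The paths of $w$ are continuous in $L^2$, so $w$ vanishes identically.
\end{proof}

\subsection{Existence}

\begin{thm}\label{thm:ex}
Under the hypotheses of Theorem \ref{thm:uniq}, equation \eqref{NS} has a solution with initial condition $\mu$ on the given probability space. It is adapted to the augmented filtration of $(W^k)_{k\geq1}$ and satisfies \eqref{apriori} and \eqref{trace}.
\end{thm}

\begin{proof}
\emph{Step 1: Approximation.}
For $\varepsilon>0$, set $\xi^\varepsilon_t=G_\varepsilon*\mu$ on $[0,\varepsilon]$. For $t\ge\varepsilon$, let $\xi^\varepsilon$ solve \eqref{L} with $F=0$ and the delayed drift $b_t=K*\xi^\varepsilon_{t-\varepsilon}$. This is a linear problem on each successive interval of length $\varepsilon$. Lemma \ref{lem:path} gives
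\begin{equation}\label{approx}
\|\xi^\varepsilon_t\|_1\le M,\qquad\|\xi^\varepsilon_t\|_\infty\le\frac C{t+\varepsilon},\qquad\int_{t\vee\varepsilon}^\infty\|\nabla\xi^\varepsilon\|_2^2\le\frac Ct .
\end{equation}
Hence the drift satisfies \eqref{drift} with a constant independent of $\varepsilon$. By \eqref{disp},
\begin{equation}\label{approxtrace}
\E\|\xi^\varepsilon_t-\mu\|_{\KR}\le C\sqrt t,\qquad t\ge\varepsilon .
\end{equation}

Let $\mathcal M$ be the set of measures with total variation at most $M$. It is compact and metrizable in the vague topology. Let $\varphi\in C_c^\infty$, and let $r,t$ lie in a compact interval $\mathcal I\subset(0,\infty)$. The equation, \eqref{approx} and the Burkholder--Davis--Gundy inequality give
\[
\E|\la\xi^\varepsilon_t-\xi^\varepsilon_r,\varphi\ra|^4\le C_{\mathcal I,\varphi}|t-r|^2 .
\]
The laws of $\xi^\varepsilon$ are thus tight in the Polish space $\mathcal X=C((0,\infty);\mathcal M)$, endowed with locally uniform convergence.

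\emph{Step 2: Passage to the limit.}
Take two sequences $\varepsilon_n,\varepsilon_n'\to0$. Along a subsequence, $(\xi^{\varepsilon_n},\xi^{\varepsilon'_n},W)$ converges in law to a triple $(\omega,\tom,\hat W)$. By Skorokhod's theorem we may take the convergence to be almost sure. By \eqref{approx}, the first two components converge weakly in $L^2$ at each time, and weakly in $L^2_{\mathrm{loc}}((0,\infty);H^1)$. The delayed processes converge weakly in $L^2$ to the same limits.

Lemma \ref{lem:compact}(ii) allows us to pass to the limit in the Lebesgue integrals of Definition \ref{def:lin}. The integrands of the stochastic integrals converge boundedly in $\ell^2$, since $f\mapsto(\la\sigma_kf,\nabla\varphi\ra)_k$ is Hilbert--Schmidt on $L^2$. Consequently the martingale property, the quadratic variations and the covariations with $W^k$ pass to the limit.

It follows that $\hat W$ is a family of independent Brownian motions for the augmented filtration of the triple, and that $\omega$ and $\tom$ satisfy the weak formulation with noise $\hat W$. Their paths are continuous in $L^2$ by \cite[Theorem 4.2.5]{LR}. They attain the initial condition by \eqref{approxtrace} and Fatou's lemma. Theorem \ref{thm:uniq} gives $\omega=\tom$.

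All joint limit laws of pairs are thus concentrated on the diagonal. By the criterion of Gy\"ongy and Krylov \cite[Lemma 1.1]{GK}, this implies that $\xi^\varepsilon$ converges in probability in $\mathcal X$ on the original space. The same passage to the limit shows that its limit is a solution. It is adapted to the augmented filtration of the noise, because every $\xi^\varepsilon$ is. The bounds are those of Lemma \ref{lem:apriori}.
\end{proof}

\appendix
\section{Remarks on weak compactness}\label{app}

Fix a countable set $\mathcal D\subset C_c^\infty$ such that every $\varphi\in C_c^\infty$ is the $C^2$ limit of elements of $\mathcal D$ supported in a common compact set.

\begin{lem}\label{lem:compact}
\textup{(i)} Let $f^n:\mathcal I\to L^1\cap L^2$ and $J^n:\mathcal I\to L^1$ be bounded, uniformly in $n$. Suppose that $\mathcal R_{\mathcal I,\varphi}(f^n,J^n)\to0$ for all $\varphi\in\mathcal D$. Then there are a subsequence and a bounded $f:\mathcal I\to L^1\cap L^2$, weakly continuous in $L^2$, such that $\la f^n_t,\varphi\ra\to\la f_t,\varphi\ra$ uniformly on $\mathcal I$ for every $\varphi\in L^2$.

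\textup{(ii)} Let $f^n\to f$ and $g^n\to g$ weakly in $L^2$, with $\sup_n\|f^n\|_1<\infty$. Then $K*f^n\to K*f$ in $L^2_{\mathrm{loc}}$, and $(K*f^n)g^n\to(K*f)g$ in distributions.
\end{lem}

\begin{proof}
(i) For $\varphi\in\mathcal D$, the functions $t\mapsto\la f^n_t,\varphi\ra$ differ from a bounded, equi-Lipschitz family by an error that tends to zero uniformly. The Arzel\`a--Ascoli theorem and a diagonal argument give continuous uniform limits for all $\varphi\in\mathcal D$. The uniform bounds and the density of $\mathcal D$ in $L^2$ give the claim.

(ii) The sequence $f^n$ converges weakly in $L^{4/3}$, so $K*f^n\to K*f$ weakly in $L^4$. The gradients of $K*f^n$ are bounded in $L^2$ by Plancherel's theorem. Rellich's theorem gives strong convergence in $L^2_{\mathrm{loc}}$, and the products converge as a consequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A.~Agresti and M.~Veraar. Stochastic Navier--Stokes equations for turbulent flows in critical spaces. \emph{Comm. Math. Phys.}, 405, Paper No.~43, 2024.

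\bibitem{Ar} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 22:607--694, 1968.

\bibitem{BM} J.~Bedrossian and N.~Masmoudi. Existence, uniqueness and Lipschitz dependence for Patlak--Keller--Segel and Navier--Stokes in $\R^2$ with measure-valued initial data. \emph{Arch. Ration. Mech. Anal.}, 214:717--801, 2014.

\bibitem{BCF} Z.~Brze\'zniak, M.~Capi\'nski, and F.~Flandoli. Stochastic Navier--Stokes equations with multiplicative noise. \emph{Stochastic Anal. Appl.}, 10:523--532, 1992.

\bibitem{CG} M.~Coghi and B.~Gess. Stochastic nonlinear Fokker--Planck equations. \emph{Nonlinear Anal.}, 187:259--278, 2019.

\bibitem{CM} M.~Coghi and M.~Maurelli. Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity. arXiv:2308.03216.

\bibitem{Co} G.-H. Cottet. \'Equations de Navier--Stokes dans le plan avec tourbillon initial mesure. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 303:105--108, 1986.

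\bibitem{FGP} F.~Flandoli, M.~Gubinelli, and E.~Priola. Full well-posedness of point vortex dynamics corresponding to stochastic 2D Euler equations. \emph{Stochastic Process. Appl.}, 121:1445--1463, 2011.

\bibitem{GG} I.~Gallagher and Th.~Gallay. Uniqueness for the two-dimensional Navier--Stokes equation with a measure as initial vorticity. \emph{Math. Ann.}, 332:287--327, 2005.

\bibitem{GGL} I.~Gallagher, Th.~Gallay, and P.-L. Lions. On the uniqueness of the solution of the two-dimensional Navier--Stokes equation with a Dirac mass as initial vorticity. \emph{Math. Nachr.}, 278:1665--1672, 2005.

\bibitem{GW} Th.~Gallay and C.~E. Wayne. Global stability of vortex solutions of the two-dimensional Navier--Stokes equation. \emph{Comm. Math. Phys.}, 255:97--129, 2005.

\bibitem{GMO} Y.~Giga, T.~Miyakawa, and H.~Osada. Two-dimensional Navier--Stokes flow with measures as initial vorticity. \emph{Arch. Rational Mech. Anal.}, 104:223--250, 1988.

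\bibitem{Gy} I.~Gy\"ongy. Mimicking the one-dimensional marginal distributions of processes having an It\^o differential. \emph{Probab. Theory Related Fields}, 71:501--516, 1986.

\bibitem{GK} I.~Gy\"ongy and N.~Krylov. Existence of strong solutions for It\^o's stochastic equations via approximations. \emph{Probab. Theory Related Fields}, 105:143--158, 1996.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser, 2011.

\bibitem{HLN} M.~Hofmanov\'a, J.-M. Leahy, and T.~Nilssen. On a rough perturbation of the Navier--Stokes system and its vorticity formulation. \emph{Ann. Appl. Probab.}, 31:736--777, 2021.

\bibitem{Ho} D.~D. Holm. Variational principles for stochastic fluid dynamics. \emph{Proc. R. Soc. A}, 471:20140963, 2015.

\bibitem{Ka} T.~Kato. The Navier--Stokes equation for an incompressible fluid in $\R^2$ with a measure as the initial vorticity. \emph{Differential Integral Equations}, 7:949--966, 1994.

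\bibitem{Ko} P.~Kotelenez. A stochastic Navier--Stokes equation for the vorticity of a two-dimensional fluid. \emph{Ann. Appl. Probab.}, 5:1126--1160, 1995.

\bibitem{Kra} R.~H. Kraichnan. Small-scale structure of a scalar field convected by turbulence. \emph{Phys. Fluids}, 11:945--953, 1968.

\bibitem{Kry} N.~V. Krylov. A relatively short proof of It\^o's formula for SPDEs and its applications. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 1:152--174, 2013.

\bibitem{KX} T.~G. Kurtz and J.~Xiong. Particle representations for a class of nonlinear SPDEs. \emph{Stochastic Process. Appl.}, 83:103--126, 1999.

\bibitem{LJR} Y.~Le~Jan and O.~Raimond. Integration of Brownian vector fields. \emph{Ann. Probab.}, 30:826--873, 2002.

\bibitem{LR} W.~Liu and M.~R\"ockner. \emph{Stochastic Partial Differential Equations: An Introduction}. Springer, 2015.

\bibitem{MR} R.~Mikulevicius and B.~L. Rozovskii. Global $L_2$-solutions of stochastic Navier--Stokes equations. \emph{Ann. Probab.}, 33:137--176, 2005.

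\bibitem{Na} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{Vi} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
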